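\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\ud}{d\!}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{All-order no-go and mass bounds for tree-level R-symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

We study gauge mediation with arbitrary messenger masses and any number of separated supersymmetry and R-symmetry breaking spurions.  The gaugino mass vanishes to all loop orders unless the R-charges satisfy an integer relation.  Every such relation is realized by a model with a stable pseudomoduli space and a non-zero one-loop gaugino mass.  We then prove that no stable model escapes a suppression.  For $N$ messenger pairs, the gaugino and sfermion mass scales obey $|\Lambda_G| \le \frac{1}{2} x^2 \sqrt{N} \Lambda_S$ to all orders in the supersymmetry breaking parameter $x \le 1$.  Without the stability assumption, we prove that the exact two-loop sfermion mass squared is positive and that $|\Lambda_G| \le 1.95 \sqrt{N} \Lambda_S$, where the constant cannot be lowered below $1.65$.

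\end{abstract}

\section{Introduction}

Supersymmetry (SUSY)~\cite{Martin:1997ns} can stabilize the weak scale only if the superpartners are not too heavy, so the ratios of their masses are an important test for any model of SUSY breaking.  In gauge mediation~\cite{Giudice:1998bp, Meade:2008wd} these ratios are calculable.  They are fixed by the spectrum of the messengers, which connect the hidden sector to the supersymmetric standard model (SSM).

Generic SUSY breaking calls for an R-symmetry~\cite{Nelson:1993nf}, which must in turn be broken if gauginos are to have Majorana masses.  The breaking can come from a radiative vacuum expectation value (VEV) of the pseudomodulus~\cite{Shih:2007av}, or from tree-level VEVs of other fields~\cite{Carpenter:2008wi, Sun:2008va, Komargodski:2009jf}.  Two obstacles to the second option are known.  Liu, Liu and Sun~\cite{Liu:2014} showed that a SUSY breaking spurion $X$ and a separate R-symmetry breaking spurion $Y$ give no one-loop gaugino mass unless their R-charges agree or explicit messenger masses are added.  Fu, Li, Ran and Sun~\cite{Fu:2023} found the R-charge condition for a one-loop diagram to exist with several spurions.  The other obstacle is due to Komargodski and Shih~\cite{Komargodski:2009jf}: a classically stable pseudomoduli space forces the gaugino mass to vanish at first order in the F-terms.  Neither obstacle controls the higher orders, which need not be small in low-scale models.  That gauginos stay light there has been observed in examples~\cite{Komargodski:2009jf, Shirai:2010}, and their mass has been maximized numerically in a class of models with up to four messenger pairs~\cite{Sato:2009}.

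With $N$ messenger pairs in the fundamental representation, a gauge group contributes
\begin{equation} \label{eq:1-1}
    M_{\tilde g} = \frac{\alpha}{4 \pi} \Lambda_G , \quad
    m_{\tilde f}^2 = 2 C_{\tilde f} \left( \frac{\alpha}{4 \pi} \right)^2 \Lambda_S^2
\end{equation}
to the soft masses, where $C_{\tilde f}$ is the quadratic Casimir.  Let $M$ and $F$ be the supersymmetric and SUSY breaking messenger mass matrices.  We use the operator norm to define
\begin{equation} \label{eq:1-2}
    x = \| M^{-1} F M^{-1} \| ,
\end{equation}
and write $n$ for the rank of $F$.  Tachyons are absent precisely when $x \le 1$.  At leading order in $F$, Dumitrescu, Komargodski, Seiberg and Shih~\cite{Dumitrescu:2010} proved $\Lambda_S^2 \ge |\Lambda_G|^2 / N$, and left the higher orders as an open question.  Bounds beyond the leading order are known when mixing between messengers is absent or neglected~\cite{Martin:1996, Marques:2009yu}.  This excludes the stable models, whose gaugino mass comes entirely from mixing.

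We remove these restrictions.  First, we show that the gaugino mass vanishes at every loop order when the condition of~\cite{Fu:2023} fails, and that a stable model with a non-zero mass exists whenever it holds.  Second, our main result is that the exact one-loop $\Lambda_G$ and the exact two-loop $\Lambda_S^2$ satisfy
\begin{equation} \label{eq:1-3}
    \Lambda_S^2 > 0 , \quad
    \left| \Lambda_G - \Tr M^{-1} F \right| \le x^2 \sqrt{n / 2} \, \Lambda_S
\end{equation}
for all $M$ and $F \ne 0$ with $x \le 1$.  For a stable pseudomoduli space this gives
\begin{equation} \label{eq:1-4}
    |\Lambda_G| \le \frac{1}{2} x^2 \sqrt{N} \, \Lambda_S ,
\end{equation}
whatever the R-charges, the explicit masses and the size of R-symmetry breaking may be.  For comparison, minimal gauge mediation has $|\Lambda_G| = \sqrt{N} \Lambda_S$ at small $x$.

\section{Soft masses in general messenger models}

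This section fixes the notation and collects the known results that we use.  As in~\cite{Liu:2014, Fu:2023}, the hidden sector enters through background spurions
\begin{equation}
    X_a = \theta^2 F_{X_a} , \quad
    Y_b = \langle Y_b \rangle .
\end{equation}
The messengers have a canonical K\"ahler potential and the R-symmetric superpotential
\begin{equation} \label{eq:2-1}
    W = \lambda^a_{i j} X_a \tilde \Phi_i \Phi_j + \kappa^b_{i j} Y_b \tilde \Phi_i \Phi_j .
\end{equation}
An explicit mass is a $Y_b$ of R-charge zero.  A field with both a VEV and an F-term is listed once as an $X_a$ and once as a $Y_b$.  We have $M = \kappa^b \langle Y_b \rangle$, which is assumed invertible, and $F = \lambda^a F_{X_a}$.  The scalars $(\phi, \tilde \phi^*)$ have the mass matrix
\begin{equation}
    H = H_0 + \Delta , \quad
    H_0 = \begin{pmatrix} M^\dagger M & 0 \\ 0 & M M^\dagger \end{pmatrix} , \quad
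    \Delta = \begin{pmatrix} 0 & F^\dagger \\ F & 0 \end{pmatrix} .
\end{equation}
We also need $H' = H_0 - \Delta = \Sigma H \Sigma$, where $\Sigma = \operatorname{diag}(1, -1)$.  In the variables $M \phi$ and $M^\dagger \tilde \phi^*$, the matrix $H$ has unit diagonal blocks and the off-diagonal block $K = M^{-1} F M^{-1}$.  So $H \ge 0$ is equivalent to $x = \| K \| \le 1$.

Let $s$ be the squared Euclidean loop momentum, $G = (s + M^\dagger M)^{-1}$ and $\tilde G = (s + M M^\dagger)^{-1}$.  The one-loop gaugino mass, summed over all insertions of $F$, is
\begin{equation} \label{eq:2-2}
    \Lambda_G = 2 \int_0^\infty \ud s \, s \Tr \left[ M^\dagger \tilde G^3 F (1 - G F^\dagger \tilde G F)^{-1} \right] .
\end{equation}
Denote the eigenvalues of $H$, $H'$ and $H_0$ by $h$, $h'$ and $h_0$, and label their orthonormal eigenvectors in the same way.  The two-loop sfermion mass is
\begin{equation} \label{eq:2-3}
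    \Lambda_S^2 = \sum_{h, h_0} |\langle h | h_0 \rangle|^2 \, h \left[ \log \frac{h}{h_0} - 2 \Li_2 \left( 1 - \frac{h_0}{h} \right) \right]
                + \frac{1}{2} \sum_{h, h'} |\langle h | h' \rangle|^2 \, h \Li_2 \left( 1 - \frac{h'}{h} \right) .
\end{equation}
These are equations (5) and (12) of~\cite{Marques:2009yu}, confirmed in~\cite{Dumitrescu:2010}, written in a basis-independent form.  Those papers impose a messenger parity which makes $F$ Hermitian, but the formulas do not depend on it.  The scalar current acts on $(\phi, \tilde \phi^*)$ as $\Sigma$ and the vector current as the identity.  So for any $F$, the correlators behind \eqref{eq:2-3} involve the same traces of two propagators, for the pairs $(H, H')$, $(H, H_0)$, $(H, H)$ and $(H_0, H_0)$.  For hypercharge we make the usual assumption that no D-term is induced.

If $m_i$ are the singular values of $M$, the leading terms in $F$ are~\cite{Cheung:2007es, Dumitrescu:2010}
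\begin{equation} \label{eq:2-4}
    \Lambda_{G0} = \Tr M^{-1} F , \quad
    \Lambda_{S0}^2 = \int_0^\infty \ud s \Tr (G F^\dagger \tilde G F)
                   = \sum_{i, j} |F_{i j}|^2 \frac{\log (m_i^2 / m_j^2)}{m_i^2 - m_j^2} ,
\end{equation}
with $F_{i j}$ in the mass basis.  Keeping only $i = j$ gives $|\Lambda_{G0}| \le \sqrt{N} \Lambda_{S0}$.  A single pair has $\Lambda_G = g(x) \Lambda_{G0}$ and $\Lambda_S^2 = f(x) \Lambda_{S0}^2$, where~\cite{Martin:1996}
\begin{equation} \label{eq:2-5}
    g(x) = 1 + \frac{x^2}{6} + \dotsb , \quad
    g(1) = 2 \log 2 , \quad
    f(1) = 2 \log 2 + 2 \log^2 2 - \frac{\pi^2}{6} \approx 0.702 .
\end{equation}

In a renormalizable Wess-Zumino model, shifting all fields along their F-terms is a flat direction~\cite{Ray:2006wk, Komargodski:2009jf}.  This is true whether or not the spurions are aligned, and the shift replaces $M$ by $M + z F$ with $z \in \mathbb{C}$.  We call the model \emph{stable} if no messenger is tachyonic for any $z$.  Tree-level R-symmetry breaking as defined in~\cite{Komargodski:2009jf} implies this property.  In a stable model the rational function $K(z) = (M + z F)^{-1} F (M + z F)^{-1}$ is bounded, and so it is constant.  Its derivative at $z = 0$ gives
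\begin{equation} \label{eq:2-6}
    F M^{-1} F = 0 ,
\end{equation}
the condition found in~\cite{Sato:2009}.  Conversely, \eqref{eq:2-6} makes $K(z)$ constant, so together with $x \le 1$ it implies stability.  Since $M^{-1} F$ squares to zero, stable models have
\begin{equation} \label{eq:2-7}
    \Lambda_{G0} = 0 , \quad
    n \le N / 2 .
\end{equation}

\section{No-go to all loops with separated SUSY and R-symmetry breaking}

The condition of~\cite{Fu:2023} equates an alternating sum of an odd number of charges $r_{X_a}$ to an alternating sum of an odd number of charges $r_{Y_b}$.  Equivalently, there are integers $p_a$ and $q_b$ with
\begin{equation} \label{eq:3-1}
    \sum_a p_a r_{X_a} = \sum_b q_b r_{Y_b} , \quad
    \sum_a p_a = \sum_b q_b = 1 .
\end{equation}
We show that its failure leaves an exact symmetry.  The argument combines the given R-symmetry with the accidental one under which all spurions are neutral, noted for example in~\cite{Marques:2009yu}.

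Let $\Gamma$ be the additive group generated by all differences $r_{X_a} - r_{X_{a'}}$ and $r_{Y_b} - r_{Y_{b'}}$.  Then \eqref{eq:3-1} says that $r_{X_1} - r_{Y_1} \in \Gamma$.  Suppose this is false.  Characters of an abelian group separate its elements.  So there is a homomorphism $\chi$ to $U(1)$, defined on the group generated by $2$ and all R-charges, with
\begin{equation}
    \chi(\Gamma) = 1 , \quad
    \zeta = \chi(r_{X_1} - r_{Y_1}) \ne 1 .
\end{equation}
Consider the R-transformation under which $\theta$ has the phase $\zeta^{1/2}$ and the messengers, of R-charges $r_j$ and $\tilde r_i$, transform as
\begin{equation}
    \Phi_j \to \zeta^{1/2} \chi(r_j) \Phi_j , \quad
    \tilde \Phi_i \to \zeta^{1/2} \chi(\tilde r_i + r_{Y_1} - 2) \tilde \Phi_i .
\end{equation}
A bilinear $\tilde \Phi_i \Phi_j$ couples to a spurion $S$ only if $\tilde r_i + r_j = 2 - r_S$, and then it acquires the phase $\zeta \chi(r_{Y_1} - r_S)$.  For $S = Y_b$ this is $\zeta$, as required of a superpotential term.  For $S = X_a$ it is $1$, so the term $F_{X_a} \tilde \phi_i \phi_j$ is invariant.  The Yukawa couplings and the $\mu$ term of the SSM are also invariant if we give the phase $\zeta^{1/2}$ to Higgs superfields and $\zeta^{1/4}$ to matter superfields.  An anomaly only shifts vacuum angles, which do not enter perturbation theory.

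The transformation is therefore a symmetry with all spurion VEVs inserted, and it multiplies the gaugino bilinear by $\zeta \ne 1$.  We conclude that, unless \eqref{eq:3-1} holds, \emph{the gaugino mass parameter vanishes to all orders in $F$ and in the gauge and SSM Yukawa couplings}.  With one $X$ and one $Y$, \eqref{eq:3-1} reads $r_X = r_Y$, so the no-go of~\cite{Liu:2014} holds at every loop order.  With explicit masses added, it reads $r_X \in \mathbb{Z} \, r_Y$.

\section{Bypassing the no-go with stable pseudomoduli spaces}

The existence of a diagram does not guarantee a mass, as the cancellation in \eqref{eq:2-7} shows.  We now prove that \eqref{eq:3-1} is nevertheless sufficient, even among stable models.

Write \eqref{eq:3-1} as an equality of alternating sums with $2 k + 1$ charges $r_{X_a}$ and $2 l - 1$ charges $r_{Y_b}$.  By inserting cancelling pairs we may take $k, l \ge 3$.  Arrange $2 k + 2 l$ messenger fields on a cycle, alternately with and without a tilde.  Couple neighbours through the $X_a$ of the first sum on $2 k + 1$ consecutive links, and through the $Y_b$ of the second sum on the remaining links.  The equality of the two sums is exactly the condition for R-charges to be assignable around the cycle.  Finally, give each field a new conjugate partner, coupled to it alone through $Y_1$, and set these masses to $1$.  Then
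\begin{equation}
    M = \begin{pmatrix} P & 1 \\ 1 & 0 \end{pmatrix} , \quad
    F = \begin{pmatrix} Q & 0 \\ 0 & 0 \end{pmatrix} , \quad
    M^{-1} = \begin{pmatrix} 0 & 1 \\ 1 & - P \end{pmatrix} ,
\end{equation}
where $P$ and $Q$ contain the $Y$ links and the $X$ links.  These matrices satisfy \eqref{eq:2-6} with $x = \| Q \|$, so the model is stable for $\| Q \| < 1$.

Expand \eqref{eq:2-2} in the link couplings, and consider the monomial which uses each link once.  It comes from a single passage around the cycle.  All the $Y$ links then lie in the factor $2 M^\dagger \tilde G^3 = \partial_s^2 (M^\dagger \tilde G)$, and each of the other $2 k$ propagators equals $(1 + s)^{-1}$.  The upper left block of $M^\dagger \tilde G$ is $P^\dagger [P P^\dagger + (1 + s)^2 / s]^{-1}$.  After two integrations by parts, the coefficient of the monomial is $(-1)^{l - 1}$ times
\begin{equation}
    \int_0^\infty \ud s \, \frac{s^l}{(1 + s)^{2 l}} \, \partial_s^2 \frac{s}{(1 + s)^{2 k}}
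    = \frac{2 k \, l! \, (l + 2 k - 1)!}{(2 l + 2 k + 1)!} \left[ (2 k - 3) l - 2 k - 1 \right] .
\end{equation}
This is positive for $k, l \ge 3$.  As $\Lambda_G$ is real analytic in the couplings, it is non-zero for generic values of them.  Thus \emph{a set of spurions can generate a gaugino mass if and only if it satisfies \eqref{eq:3-1}, and it can then do so at one loop in a stable model}.

\section{Bounding the gaugino mass to all orders in SUSY breaking}

We turn to the size of the mass.  In this section and the next, $M$ and $F$ are arbitrary.  We take $0 < x < 1$, and the results extend to $x = 1$ by continuity.  Choose a basis where $M$ is diagonal and positive, and define
\begin{equation}
    T = M^2 G , \quad
    A = G^{1/2} F G^{1/2} = T^{1/2} K T^{1/2} = \sum_{k = 1}^n x a_k u_k v_k^\dagger .
\end{equation}
The last expression is the singular value decomposition, and $0 < a_k < 1$.  Rellich's theorem~\cite{Kato}, applied to the Hermitian matrix with off-diagonal blocks $A$ and $A^\dagger$, lets us take $a_k$, $u_k$ and $v_k$ analytic in $s > 0$.  With $\omega(t) = 2 t^{1/2} (1 - t)^{3/2}$, equations \eqref{eq:2-2} and \eqref{eq:2-4} become
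\begin{equation} \label{eq:5-1}
    \Lambda_G - \Lambda_{G0} = \sum_k \int_0^\infty \frac{\ud s}{\sqrt{s}} \, v_k^\dagger \omega(T) u_k \, \frac{x^3 a_k^3}{1 - x^2 a_k^2} , \quad
    \Lambda_{S0}^2 = x^2 \sum_k \int_0^\infty \ud s \, a_k^2 .
\end{equation}
We will bound each singular value separately, which reduces the matrix problem to a scalar one.

Drop the index $k$, and write $\langle \varphi(t) \rangle = \frac{1}{2} [u^\dagger \varphi(T) u + v^\dagger \varphi(T) v]$.  The Cauchy-Schwarz inequality gives $|v^\dagger \omega(T) u| \le \langle \omega \rangle$.  We need two properties of this average:
\begin{equation} \label{eq:5-2}
    - \frac{s}{a} \frac{\ud a}{\ud s} = \langle 1 - t \rangle , \quad
    \langle a^2 / t - t \rangle \le 0 .
\end{equation}
The first is first-order perturbation theory, using $\partial_s A = - \frac{1}{2} (G A + A G)$ and $s G = 1 - T$.  For the second, $A v = x a u$ reads $K T^{1/2} v = x a T^{-1/2} u$.  Taking norms gives $a^2 u^\dagger T^{-1} u \le v^\dagger T v$, and we add the same inequality with $u$ and $v$ exchanged.

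Since $a^2 / t \ge 2 a - t$, \eqref{eq:5-2} implies $\langle t \rangle \ge a$.  Hence $a$ decreases with $s$, while $s a / (1 - a)$ does not decrease.  Let $s(y)$ be the inverse function of $a(s)$, set to zero for $y \ge a(0)$.  Then
\begin{equation}
    \mu(y) = \sqrt{\frac{y \, s(y)}{1 - y}}
\end{equation}
is non-increasing on $(0, 1)$.  Let $E$ denote the average with the probability measure $2 (1 - y) \ud y$.  For an increasing function $\varphi$ with $\varphi(0) = 0$, exchanging the order of integration gives
\begin{equation}
    \int_0^\infty \ud s \, a^2 = E[\mu^2] , \quad
    \int_0^\infty \frac{\ud s}{\sqrt{s}} \varphi(a) = E[\mu R] , \quad
    R(y) = \frac{\varphi'(y)}{\sqrt{y (1 - y)}} .
\end{equation}
If $R$ is non-decreasing, Chebyshev's integral inequality gives $E[\mu R] \le E[\mu] E[R]$.  Here $E[R]$ is the value of the integral for $\mu = 1$, so
\begin{equation} \label{eq:5-3}
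    \int_0^\infty \frac{\ud s}{\sqrt{s}} \varphi(a) \le E[\mu] \int_0^\infty \frac{\ud s}{\sqrt{s}} \varphi \left( \frac{1}{1 + s} \right) .
\end{equation}
We apply this to two estimates of $\langle \omega \rangle$.

The first estimate is $\omega(t) \le 1 - t$.  By \eqref{eq:5-2} and an integration by parts, each term of $\Lambda_G - \Lambda_{G0}$ is bounded by the left side of \eqref{eq:5-3} with $\varphi = \frac{1}{2} (\artanh x a - x a)$.  The function $R \propto y^{3/2} / [(1 - x^2 y^2) \sqrt{1 - y}]$ is increasing, and
\begin{equation} \label{eq:5-4}
    E[R] = x \int_0^\infty \ud s \sqrt{s} \left[ \frac{1}{(1 + s)^2 - x^2} - \frac{1}{(1 + s)^2} \right]
         = x \left[ \frac{\pi}{\sqrt{1 + x} + \sqrt{1 - x}} - \frac{\pi}{2} \right] .
\end{equation}

The second estimate is stronger near $x = 1$.  With $c = 13/8$ we have
\begin{equation}
    (1 + c a^2) \, \omega(t) \le (1 - t) (1 + a^2 / t) .
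\end{equation}
Both sides are linear in $a^2$, so only the end points need checking.  The case $a = 0$ is the first estimate.  The case $a = 1$ is $t^3 (1 - t) / (1 + t)^2 \le 16/441 \approx 0.0363$.  It holds because the left side has the maximum $0.0357$, at $t = (\sqrt{33} - 3)/4$.  Averaging and using \eqref{eq:5-2} gives $\langle \omega \rangle \le (1 - a^2) / (1 + c a^2)$.  So each term is also bounded by the left side of \eqref{eq:5-3} with $\varphi = x^3 a^3 / (1 + c a^2)$.  For this choice, with $z = c y^2$,
\begin{equation}
    \frac{\ud \log R}{\ud \log y} = \frac{3}{2} + \frac{y}{2 (1 - y)} - \left[ \frac{4 z}{1 + z} - \frac{2 z}{3 + z} \right] .
\end{equation}
The bracket increases on $[0, c]$, equals $3/2$ at $z = 1$, and stays below $2$.  For $z > 1$ the second term exceeds $1/2$.  Thus $R$ is increasing, and partial fractions give
\begin{equation} \label{eq:5-5}
    E[R] = \frac{\pi x^3}{c} \left[ 1 - \operatorname{Re} (1 + i \sqrt{c})^{-1/2} \right] < 0.568 \, x^3 .
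\end{equation}

Finally, $x \sum_k E[\mu_k] \le x (n \sum_k E[\mu_k^2])^{1/2} = \sqrt{n} \Lambda_{S0}$.  From \eqref{eq:5-4} and \eqref{eq:5-5} we obtain
\begin{equation} \label{eq:5-6}
    |\Lambda_G - \Lambda_{G0}| \le b(x) \sqrt{n} \, \Lambda_{S0} , \quad
    b(x) = \min \left\{ \frac{\pi}{\sqrt{1 + x} + \sqrt{1 - x}} - \frac{\pi}{2} , \ 0.568 \, x^2 \right\} .
\end{equation}
There is also an absolute bound.  As $s \to \infty$ we have $s A \to F$, so each $x \mu_k^2$ is at most the corresponding singular value of $F$.  Therefore
\begin{equation} \label{eq:5-7}
    |\Lambda_G - \Lambda_{G0}| \le b(x) \sqrt{x} \, \Tr (F^\dagger F)^{1/4} .
\end{equation}

\section{Bounding the sfermion mass to all orders in SUSY breaking}

The bound \eqref{eq:5-6} would say little about the spectrum if higher orders could cancel $\Lambda_{S0}^2$.  The terms of \eqref{eq:2-3} have both signs, so this has to be excluded.  We borrow a representation from the theory of quantum relative entropies~\cite{Lesniewski}.  For positive matrices $B$ and $C$ with eigenvalues $\beta$ and $\gamma$, define
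\begin{equation}
    J(B, C) = \sum_{\beta, \gamma} \frac{|\langle \beta | \Delta | \gamma \rangle|^2}{\beta + \gamma}
            = \max_U \Tr (U^\dagger \Delta + \Delta U - U^\dagger B U - U C U^\dagger) .
\end{equation}
The first form shows that $J$ is symmetric, homogeneous of degree $-1$, and unchanged when both arguments are conjugated by $\Sigma$.  The second shows that it is jointly convex and non-increasing in each argument.  For $0 < v < 1$ we set
\begin{equation}
    J_0(v) = J((1 - v) H_0, v H_0) , \quad
    J_1(v) = J((1 - v) H, v H_0) , \quad
    J_2(v) = J((1 - v) H, v H') .
\end{equation}
Now use the elementary identities
\begin{align}
    \beta \log \frac{\beta}{\gamma} - (\beta - \gamma) &= (\beta - \gamma)^2 \int_0^1 \frac{v \ud v}{(1 - v) \beta + v \gamma} ,\\
    \beta \Li_2 \left( 1 - \frac{\gamma}{\beta} \right) - (\beta - \gamma) &= - (\beta - \gamma)^2 \int_0^1 \frac{v \log v \ud v}{(1 - v) \beta + v \gamma} .
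\end{align}
The linear terms drop out of \eqref{eq:2-3} because $H$, $H'$ and $H_0$ have equal traces.  Also $(h - h_0) \langle h | h_0 \rangle = \langle h | \Delta | h_0 \rangle$ and $(h - h') \langle h | h' \rangle = 2 \langle h | \Delta | h' \rangle$.  We get
\begin{equation} \label{eq:6-1}
    \Lambda_S^2 = \int_0^1 \ud v \left[ (v + 2 v \log v) J_1(v) - 2 v \log v \, J_2(v) \right] , \quad
    \Lambda_{S0}^2 = \frac{1}{2} \int_0^1 \ud v \, J_0(v) .
\end{equation}

Split $v + 2 v \log v = p(v) - \nu(v)$ into its positive and negative parts, which lie above and below $v_0 = e^{-1/2}$.  Their moments are
\begin{equation} \label{eq:6-2}
    \int_0^1 \ud v \, \nu \, v^k = \frac{2 v_0^{k + 2}}{(k + 2)^2} , \quad
    \int_0^1 \ud v \, p \, v^k = \frac{k + 2 v_0^{k + 2}}{(k + 2)^2} , \quad
    k \ge -1 .
\end{equation}
Since $H_0 = (H + H')/2$, convexity and conjugation by $\Sigma$ give $J_1 \ge J_0$ and $J_2(\frac{1}{2}) \ge J_0(\frac{1}{2})$.  Since $H_0 \ge H'/2$, monotonicity gives
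\begin{equation}
    J_1(v) \le (1 + u) J_2(u) , \quad
    v = \frac{2 u}{1 + u} .
\end{equation}
This lets us pay for the negative part with the $J_2$ term.  Noting that $J_2(u) = J_2(1 - u)$, and that $v \le v_0$ implies $u < 1/2$, we find
\begin{equation} \label{eq:6-3}
    \Lambda_S^2 \ge \int_0^1 \ud v \, p J_0 + \int_0^{1/2} \ud u \, w J_2 , \quad
    w(u) = - 2 u \log u - 2 (1 - u) \log (1 - u) - \frac{2 \nu(v)}{1 + u} .
\end{equation}

The weight $w$ changes sign exactly once.  For $u \ge 1/3$ we have $\nu(v) \le \nu(\frac{1}{2}) < 0.2$, while the first two terms sum to more than $1.2$, so $w > 0$.  For $u \le 1/3$,
\begin{equation}
    \frac{w}{2 u} = - \log u - \frac{1 - u}{u} \log (1 - u) + \frac{2 (1 + 2 \log v)}{(1 + u)^2} .
\end{equation}
The derivatives of the three terms are at least $-1/u$, $-3/4$ and $27/(16 u)$, whose sum is positive.  The expression tends to $- \infty$ as $u \to 0$.  So $w$ is negative below some $u_*$ and positive above it.

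Symmetrizing $J_2$ under $u \to 1 - u$, and writing $\xi = (h - h')/(h + h')$, we have
\begin{equation}
    \int_0^{1/2} \ud u \, w J_2 = \sum_{h, h'} \frac{2 |\langle h | \Delta | h' \rangle|^2}{h + h'} \, q(\xi) , \quad
    q(\xi) = \int_0^{1/2} \frac{w(u) \ud u}{1 - \xi^2 (1 - 2 u)^2} .
\end{equation}
The end values of $q$ follow from \eqref{eq:6-2}:
\begin{align}
    q(0) &= \frac{1}{2} - \int_0^1 \ud v \, (1 + u) \nu \ge \frac{1}{2} - \frac{3}{4 e} > 0.22 ,\\
    q(1) &= \frac{\pi^2}{12} - \int_0^1 \ud v \, \nu \left[ \frac{1}{2 v} + \frac{1}{4 (1 - v)} \right]
          = \frac{\pi^2}{12} - \frac{v_0 + \Li_2(v_0)}{2} = 0.1504 \dotsc .
\end{align}
With $z = 1 - 2 u$, the function $\rho(u) = (1 - \xi^2)/(1 - \xi^2 z^2)$ is non-negative and non-increasing in $u$.  The single sign change gives $w \rho \le w \rho(u_*)$, and so
\begin{equation}
    q(1) - q(\xi) = \int_0^{1/2} \ud u \, w \rho \, \frac{z^2}{1 - z^2} \le \rho(u_*) \left[ q(1) - q(0) \right] \le 0 .
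\end{equation}
The second integral in \eqref{eq:6-3} is therefore at least $0.15 \, J_2(\frac{1}{2}) \ge 0.15 \, J_0(\frac{1}{2})$.

The same symmetrization shows that $J_0(v) = \sum_{j \ge 0} c_j (2 v - 1)^{2 j}$ with all $c_j \ge 0$.  Hence
\begin{equation}
    \Lambda_S^2 \ge 0.15 \, c_0 + \sum_j \frac{c_j \, d_j}{2 j + 1} , \quad
    \Lambda_{S0}^2 = \frac{1}{2} \sum_j \frac{c_j}{2 j + 1} , \quad
    d_j = (2 j + 1) \int_0^1 \ud v \, p \, (2 v - 1)^{2 j} .
\end{equation}
From \eqref{eq:6-2}, $0.15 + d_0 = 0.15 + 1/(2 e) > 0.33$ and
\begin{equation}
    d_1 = 3 \left[ \frac{1 + e^{-2}}{2} - \frac{4 (1 + 2 e^{-3/2})}{9} + \frac{1}{2 e} \right] = 0.3264 \dotsc .
\end{equation}
The substitution $y = (2 v - 1)^{2 j + 1}$ gives $d_j = \frac{1}{2} \int_0^1 \ud y \, p \bigl( \frac{1}{2} + \frac{1}{2} y^{1/(2 j + 1)} \bigr)$.  This increases with $j$ because $p$ is non-decreasing.  So the coefficient of every $c_j / (2 j + 1)$ exceeds $0.325$, and we arrive at
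\begin{equation} \label{eq:6-4}
    \Lambda_S^2 \ge 0.65 \, \Lambda_{S0}^2 .
\end{equation}

Because $0.568^2 / 0.65 < 1/2$, the bounds \eqref{eq:5-6} and \eqref{eq:6-4} prove \eqref{eq:1-3}.  Inserting \eqref{eq:2-7} proves \eqref{eq:1-4}.  For a model which is not stable, we use $|\Lambda_{G0}| \le \sqrt{N} \Lambda_{S0}$ and $n \le N$ instead, and obtain
\begin{equation} \label{eq:6-5}
    |\Lambda_G| \le \frac{1 + b(x)}{\sqrt{0.65}} \sqrt{N} \, \Lambda_S \le 1.95 \sqrt{N} \, \Lambda_S .
\end{equation}

\section{Approaching the bounds with one light messenger}

By \eqref{eq:2-5}, a single pair at $x = 1$ shows that the constant in \eqref{eq:6-4} cannot be raised above $0.703$, and that the one in \eqref{eq:6-5} cannot be lowered below $1.65$.  To test the bounds for stable models, take $0 < x_0 < 1$, $N \ge 2$ and
\begin{equation}
    M = \operatorname{diag}(1, - L, \dotsc, - L^{N - 1}) , \quad
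    F_{i j} = \eta_i \eta_j , \quad
    \eta_0^2 = x_0 , \quad
    \eta_j^2 = \frac{x_0 L^j}{N - 1} \quad (j \ge 1) .
\end{equation}
Here $n = 1$, and \eqref{eq:2-6} holds because $\eta^T M^{-1} \eta = 0$.  As $L \to \infty$, only the $00$ entry of $K$ survives, so $x \to x_0$.  At fixed $s$ the same is true of $A$, and $\| A \| \le \min \{ x, x_0 / \sqrt{s} \}$.  Dominated convergence in \eqref{eq:5-1} then determines $\Lambda_G$.

In \eqref{eq:6-1}, $H$ and $H'$ lie within factors $1 \pm o(1)$ of the matrices obtained by keeping only $F_{00}$.  By monotonicity we may use those matrices as the arguments of $J$, and the sum splits over the entries of $F$.  The entry $F_{00}$ gives the single-pair result, and each other diagonal entry gives $x_0^2 / (N - 1)^2$.  The off-diagonal entries give $O(\log L / L)$, as in \eqref{eq:2-4}.  Thus
\begin{equation}
    \Lambda_G \to x_0 \left[ g(x_0) - 1 \right] , \quad
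    \Lambda_{S0}^2 \to x_0^2 \left[ 1 + \frac{1}{N - 1} \right] , \quad
    \Lambda_S^2 \to x_0^2 \left[ f(x_0) + \frac{1}{N - 1} \right] .
\end{equation}

Taking $N$ large shows that $b(x)$ in \eqref{eq:5-6} cannot be replaced by anything below $g(x) - 1$.  At small $x$ the two functions are $\pi x^2 / 16$ and $x^2 / 6$, which differ by $18\%$.  Letting $x_0 \to 1$ shows that the constant $1/\sqrt{2}$ in \eqref{eq:1-3} cannot be lowered below $0.46$, even for stable models.  The case $N = 2$ shows that the constant $1/2$ in \eqref{eq:1-4} cannot be lowered below $0.209$.  Direct sums of copies preserve these ratios, so the powers of $x$, $n$ and $N$ in the bounds are all optimal.

\section{Conclusion and outlook}

Separated SUSY and R-symmetry breaking spurions can generate a gaugino mass exactly when their R-charges satisfy \eqref{eq:3-1}.  If they do not, higher loops cannot help.  If they do and the pseudomoduli space is stable, the effective messenger number is bounded by
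\begin{equation}
    \frac{|\Lambda_G|^2}{\Lambda_S^2} \le \frac{n}{2} x^4 \le \frac{N}{4} x^4 .
\end{equation}
In particular, with $N \le 5$ we have $n \le 2$, and the ratio never exceeds that of minimal gauge mediation with a single pair.  Equation \eqref{eq:5-7} adds the absolute limit $|\Lambda_G| \le 0.284 \, N \| F \|^{1/2}$ for stable models.  It is weaker than the numerical maxima of~\cite{Sato:2009} for the models treated there, but it holds for every $N$ and all couplings.  The inequalities \eqref{eq:6-4} and \eqref{eq:6-5} need no stability assumption, and they extend the positivity and the ratio bound of~\cite{Dumitrescu:2010} to all orders in $F$.

We have not determined the best constants.  The largest gap is in \eqref{eq:1-4}, where the optimum lies between $0.209$ and $1/2$.  The bounds refer to the one-loop gaugino mass and the two-loop sfermion mass at the messenger scale.  Throughout, the spurions are backgrounds, so loops of hidden sector fields are not included.  D-term breaking, non-canonical K\"ahler potentials and Dirac gaugino masses also lie outside our assumptions, and remain possible ways around the bounds.

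\begin{thebibliography}{99}

\bibitem{Martin:1997ns}
S.~P.~Martin, ``A supersymmetry primer,'' arXiv:hep-ph/9709356.

\bibitem{Giudice:1998bp}
G.~F.~Giudice and R.~Rattazzi, ``Theories with gauge mediated supersymmetry breaking,'' Phys.\ Rept.\ \textbf{322} (1999) 419.

\bibitem{Meade:2008wd}
P.~Meade, N.~Seiberg and D.~Shih, ``General gauge mediation,'' Prog.\ Theor.\ Phys.\ Suppl.\ \textbf{177} (2009) 143.

\bibitem{Nelson:1993nf}
A.~E.~Nelson and N.~Seiberg, ``R symmetry breaking versus supersymmetry breaking,'' Nucl.\ Phys.\ B \textbf{416} (1994) 46.

\bibitem{Shih:2007av}
D.~Shih, ``Spontaneous R-symmetry breaking in O'Raifeartaigh models,'' JHEP \textbf{02} (2008) 091.

\bibitem{Carpenter:2008wi}
L.~M.~Carpenter, M.~Dine, G.~Festuccia and J.~D.~Mason, ``Implementing general gauge mediation,'' Phys.\ Rev.\ D \textbf{79} (2009) 035002.

\bibitem{Sun:2008va}
Z.~Sun, ``Tree level spontaneous R-symmetry breaking in O'Raifeartaigh models,'' JHEP \textbf{01} (2009) 002.

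\bibitem{Komargodski:2009jf}
Z.~Komargodski and D.~Shih, ``Notes on SUSY and R-symmetry breaking in Wess-Zumino models,'' JHEP \textbf{04} (2009) 093, arXiv:0902.0030.

\bibitem{Liu:2014}
F.~Liu, M.~Liu and Z.~Sun, ``No-go for tree-level R-symmetry breaking,'' Eur.\ Phys.\ J.\ C \textbf{77} (2017) 745, arXiv:1412.0183.

\bibitem{Fu:2023}
Y.~Fu, T.~Li, L.~Ran and Z.~Sun, ``Gaugino masses from misaligned supersymmetry breaking and R-symmetry breaking spurions,'' arXiv:2302.05974.

\bibitem{Shirai:2010}
S.~Shirai, M.~Yamazaki and K.~Yonekura, ``Aspects of non-minimal gauge mediation,'' arXiv:1003.3155.

\bibitem{Sato:2009}
R.~Sato and K.~Yonekura, ``Low scale direct gauge mediation with perturbatively stable vacuum,'' arXiv:0912.2802.

\bibitem{Dumitrescu:2010}
T.~T.~Dumitrescu, Z.~Komargodski, N.~Seiberg and D.~Shih, ``General messenger gauge mediation,'' arXiv:1003.2661.

\bibitem{Martin:1996}
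S.~P.~Martin, ``Generalized messengers of supersymmetry breaking and the sparticle mass spectrum,'' arXiv:hep-ph/9608224.

\bibitem{Marques:2009yu}
D.~Marqu\'es, ``Generalized messenger sector for gauge mediation of supersymmetry breaking and the soft spectrum,'' JHEP \textbf{03} (2009) 038, arXiv:0901.1326.

\bibitem{Cheung:2007es}
C.~Cheung, A.~L.~Fitzpatrick and D.~Shih, ``(Extra)ordinary gauge mediation,'' JHEP \textbf{07} (2008) 054.

\bibitem{Ray:2006wk}
S.~Ray, ``Some properties of meta-stable supersymmetry-breaking vacua in Wess-Zumino models,'' Phys.\ Lett.\ B \textbf{642} (2006) 137.

\bibitem{Kato}
T.~Kato, \textit{Perturbation Theory for Linear Operators}, Springer (1966), Chapter II, Section 6.

\bibitem{Lesniewski}
A.~Lesniewski and M.~B.~Ruskai, ``Monotone Riemannian metrics and relative entropy on noncommutative probability spaces,'' J.\ Math.\ Phys.\ \textbf{40} (1999) 5702.

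\end{thebibliography}

\end{document}
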